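\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Elkies' problem for hermitian lattices and codes]{Elkies' problem for Eisenstein lattices and quaternary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 11E39, 11H71, 14K25; Secondary 11F27, 94B05.}

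\keywords{Hermitian lattices, theta series, principal polarizations, theta divisors, self-dual codes}

\begin{abstract}
We solve the hermitian counterparts of Elkies' two questions on lattices and codes with long shadows, with the best constant for every value of the defect $k$. A unimodular Eisenstein lattice of defect $k$ without vectors of norm $1$ has rank at most $13k$, and exactly one lattice attains this bound. A hermitian self-dual code over $\F_4$ of defect $k$ without words of weight $2$ has length at most $12k$, and this bound is also attained. The proofs express the defect through the multiplicity of a theta divisor and then apply a recent theorem of Meng and Popa.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $M$ be a positive definite unimodular $\Z$-lattice of rank $n$. By a theorem of Hecke, its theta series is a polynomial in those of $\Z$ and $E_8$. The exact power of $\theta_{\Z}$ dividing this polynomial has the form $\theta_{\Z}^{\,n-8k}$, and $n-8k$ is also the least norm of a characteristic vector of $M$. The integer $k$, called the defect of $M$, does not change when copies of $\Z$ are added. Elkies showed in \cite{El1} and \cite{El2} that $k=0$ only for $\Z^n$, and that a lattice of defect $1$ without vectors of norm $1$ has rank at most $23$. He then asked whether the rank of such a lattice is bounded for every $k$, and put the same question for binary self-dual codes. Gaulter \cite{Ga} obtained bounds for $k=2$ and $3$, Nebe and Venkov \cite{NeVe} found the optimal bound $46$ for lattices of defect $2$ and minimum $3$, and Nebe \cite{Ne} carried the case $k=1$ over to strongly modular lattices.

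The purpose of this article is to answer both questions in the hermitian setting, where $\Z$ and $\F_2$ are replaced by the ring $\Z[\omega]$ of Eisenstein integers and by $\F_4$. Here the underlying $\Z$-lattice is even and all codewords have even weight, so that characteristic vectors carry no information. The description of the defect by divisibility, however, still makes sense, and we take it as the definition. Put
$$
\theta=\sum_{x\in\Z[\omega]}q^{|x|^2},\qquad \Delta=q\prod_{m\geq 1}(1-q^m)^6(1-q^{3m})^6 .
$$
The theta series of a unimodular Eisenstein lattice $L$ of rank $n$ and the weight enumerator of a hermitian self-dual code $C\subset\F_4^n$ can be written uniquely as
$$
\theta_L=\sum_{j\geq 0} a_j\,\theta^{n-6j}\Delta^j,\qquad
W_C=\sum_{j\geq 0} b_j\,(x^2+3y^2)^{\frac n2-3j}\big(y^2(x^2-y^2)^2\big)^j ,
$$
and the {\em defect} is the largest $j$ with a nonzero coefficient. Our main result is the following.

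\begin{theorem}\label{main}
Let $k\geq 1$ be an integer.
\begin{enumerate}
\item A unimodular Eisenstein lattice of defect $k$ without vectors of norm $1$ has rank at most $13k$. Equality holds if and only if it is the orthogonal sum of $k$ copies of the unimodular Eisenstein lattice of rank $13$ and minimum $3$.

\item A hermitian self-dual code over $\F_4$ of defect $k$ without words of weight $2$ has length at most $12k$, and there is such a code of length $12k$.
\end{enumerate}
\end{theorem}

Thus the constants asked for by Elkies are determined for all $k$ in both hermitian problems. We know of no earlier formulation of these two problems, and we stress that the present article does not determine the corresponding constants over $\Z$.

In section \ref{pol} we find a substitute for the shortest characteristic vector. A unimodular hermitian lattice over an imaginary quadratic field of odd discriminant defines a principally polarized abelian variety with a distinguished theta divisor. Theorem \ref{order} shows that the multiplicity of this divisor at the origin equals the order of vanishing of $\theta_L$ at a fixed point of the upper half plane. On an indecomposable variety of dimension $n$ this multiplicity is at most $(n+1)/2$. That bound was proposed by Casalaina-Martin \cite{Ca} and Grushevsky \cite{Gr}, proved for isolated singularities by Musta\c{t}\u{a} and Popa \cite{MuPo}, and proved in general in the recent preprint of Meng and Popa \cite{MePo}. Our upper bounds depend on this last work.

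Section \ref{eis} specializes to $\Q(\sqrt{-3})$ and contains the upper bounds, together with a description of the lattices whose rank is close to $13k$. In the last section we write down a lattice of rank $13$ and a code of length $12$ which make the bounds sharp. Both objects are known (cf. \cite{Ab}, \cite{MOSW}).

Formulas relating Taylor coefficients of theta series at CM points to squares of Taylor coefficients of theta functions were given, for binary forms, by Rodr\'{\i}guez Villegas and Zagier \cite{RoZa}. Positivity conditions on quaternary weight enumerators, akin to the sign condition in Proposition \ref{defect}, were obtained from quantum information theory by Kalra and Prakash \cite{KaPr}.

\section{Hermitian lattices and principal polarizations}\label{pol}

\subsection{The multiplicity of a theta divisor}

We first fix some notation on complex abelian varieties (cf. \cite{BiLa}, Chapters 2 and 3). Let $V$ be a complex vector space of dimension $n$ with a positive definite hermitian form $H$, linear in the first variable. Let $\Lambda\subset V$ be a lattice on which $E=\im H$ is integral and unimodular, and let $\chi$ be a semicharacter, that is, a map from $\Lambda$ to the unit circle with
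$$
\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{E(\lambda,\mu)} .
$$
The functions
$$
a(\lambda,z)=\chi(\lambda)\exp\big(\pi H(z,\lambda)+\tfrac{\pi}{2}H(\lambda,\lambda)\big)
$$
satisfy $a(\lambda+\mu,z)=a(\lambda,z+\mu)\,a(\mu,z)$. Up to a scalar, there is exactly one nonzero entire function $\vartheta$ on $V$ such that $\vartheta(z+\lambda)=a(\lambda,z)\vartheta(z)$ for all $\lambda\in\Lambda$. Its divisor $\Theta$ on $A=V/\Lambda$ is a theta divisor for the principal polarization $H$.

We denote by $dz$ the Lebesgue measure on $V$ for which $e^{-\pi H(z,z)}$ has integral $1$, and set $\|f\|^2=\int_V|f(z)|^2e^{-\pi H(z,z)}dz$. The next lemma is classical. We include a proof in order to fix the signs.

\begin{lemma}\label{fourier}
The function $\vartheta$ can be normalized so that
$$
|\vartheta(z)|^2e^{-\pi H(z,z)}=\sum_{\lambda\in\Lambda}\overline{\chi(\lambda)}\,e^{-\frac{\pi}{2}H(\lambda,\lambda)}\,e^{2\pi iE(\lambda,z)} .
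$$
\end{lemma}

{\em Proof. } Consider the series
\begin{align*}
B(z,w)&=\sum_{\lambda\in\Lambda}a(\lambda,z)^{-1}e^{\pi H(z+\lambda,w)}\\
&=e^{\pi H(z,w)}\sum_{\lambda\in\Lambda}\overline{\chi(\lambda)}\,e^{\pi H(\lambda,w)-\pi H(z,\lambda)-\frac{\pi}{2}H(\lambda,\lambda)},
\end{align*}
which converges locally uniformly and is holomorphic in $z$. The first expression and the cocycle relation give $B(z+\mu,w)=a(\mu,z)B(z,w)$ for $\mu\in\Lambda$. Hence $B(\cdot\,,w)$ is a multiple of $\vartheta$ for every $w$. Since $\chi(-\lambda)=\overline{\chi(\lambda)}$, replacing $\lambda$ by $-\lambda$ in the second expression shows that $B(z,w)=\overline{B(w,z)}$. Therefore $B(z,w)=c\,\vartheta(z)\overline{\vartheta(w)}$ for some constant $c$.

The series in the statement equals $e^{-\pi H(z,z)}B(z,z)$. Its mean value on $V/\Lambda$ is $1$, because only $\lambda=0$ contributes. Thus $c>0$, and we may rescale $\vartheta$ so that $c=1$. $\Box$

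\begin{proposition}\label{gen}
Let $\vartheta$ be normalized as above and write $\vartheta=\sum_{m\geq 0}\vartheta_m$, where $\vartheta_m$ is a homogeneous polynomial of degree $m$. Then, for $0<t<1$,
$$
(1-t)^n\sum_{m\geq 0}\|\vartheta_m\|^2\,t^m=\sum_{\lambda\in\Lambda}\overline{\chi(\lambda)}\,\exp\Big(-\frac{\pi}{2}\cdot\frac{1+t}{1-t}\,H(\lambda,\lambda)\Big).
$$
\end{proposition}

{\em Proof. } Put $s=(1-t)/t$. Homogeneous polynomials of different degrees are orthogonal on every sphere centered at the origin. Consequently,
\begin{align*}
\sum_{m\geq 0}\|\vartheta_m\|^2t^m&=\int_V|\vartheta(\sqrt t\,z)|^2e^{-\pi H(z,z)}dz\\
&=t^{-n}\int_V|\vartheta(z)|^2e^{-\pi H(z,z)}\,e^{-\pi sH(z,z)}dz .
\end{align*}
We substitute the absolutely and uniformly convergent series of Lemma \ref{fourier} and integrate term by term. Since $E(\lambda,z)=\re H(-i\lambda,z)$ and $V$ has real dimension $2n$, we have
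$$
\int_Ve^{2\pi iE(\lambda,z)}e^{-\pi sH(z,z)}dz=s^{-n}e^{-\pi H(\lambda,\lambda)/s}.
$$
The result follows from $ts=1-t$ and $\frac12+\frac1s=\frac{1+t}{2(1-t)}$. $\Box$

\medskip

A principally polarized abelian variety is {\em indecomposable} if it is not the product of two principally polarized abelian varieties of positive dimension. We shall use the following result, which is trivial for $n=1$.

\begin{theorem}[Meng and Popa, \cite{MePo}, Theorem D]\label{MP}
Let $(A,\Theta)$ be an indecomposable principally polarized complex abelian variety of dimension $n$. Then $\mult_x\Theta\leq (n+1)/2$ for every $x\in A$.
\end{theorem}

\subsection{Theta series of hermitian lattices}

Let $K=\Q(\sqrt{-d})\subset\C$ be an imaginary quadratic field of odd discriminant $-d$, where $\sqrt{-d}=i\sqrt d$, and let $\cO$ be its ring of integers. By a {\em hermitian lattice} we mean a projective $\cO$-module $L$ of finite rank $n$ with a positive definite hermitian form $h:L\times L\rightarrow\cO$. We regard it as a lattice in the complex vector space $V=L\otimes_{\Z}\R$. It is {\em unimodular} if
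$$
L=\{x\in V : h(x,L)\subseteq\cO\},
$$
and {\em indecomposable} if it is nonzero and is not the orthogonal sum of two nonzero sublattices. The {\em norm} of $x\in L$ is the integer $h(x,x)$. If $N_m$ is the number of vectors of norm $m$, the theta series of $L$ is
$$
\theta_L(\tau)=\sum_{m\geq 0}N_m\,q^m,\qquad q=e^{2\pi i\tau}.
$$

\begin{lemma}\label{ppav}
Let $L$ be unimodular. Then $H=\frac{2}{\sqrt d}\,h$ is a principal polarization on $A_L=V/L$, and $\chi(x)=(-1)^{h(x,x)}$ is a semicharacter for it. If $L$ is indecomposable, so is $(A_L,H)$.
\end{lemma}

{\em Proof. } For $x,y\in L\otimes\Q$ we have $E(x,y)=\Tr_{K/\Q}\big(h(x,y)/\sqrt{-d}\big)$. As $\sqrt{-d}$ generates the different of $K$, the dual of $L$ with respect to $E$ coincides with its dual with respect to $h$. Hence $E$ is integral and unimodular on $L$.

Let $x,y\in L$ and write $h(x,y)=a+b\,\frac{1+\sqrt{-d}}{2}$ with $a,b\in\Z$. Then $E(x,y)=b$, whereas $h(x+y,x+y)-h(x,x)-h(y,y)=2a+b$. This shows that $\chi$ is a semicharacter.

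Finally, a decomposition of $(A_L,H)$ as a product gives an orthogonal decomposition $V=V_1\oplus V_2$ into complex subspaces such that $L=(L\cap V_1)\oplus(L\cap V_2)$. Since $\cO$ acts on $V$ by scalars, both summands are $\cO$-modules. $\Box$

\medskip

We denote by $\Theta_L$ the theta divisor on $A_L$ attached to this pair $(H,\chi)$, and set
$$
\tau(t)=\frac12+\frac{i}{2\sqrt d}\cdot\frac{1+t}{1-t},\qquad \tau_0=\tau(0).
$$
The map $t\mapsto\tau(t)$ is a biholomorphism from the unit disc onto the upper half plane.

\begin{theorem}\label{order}
Let $L$ be a unimodular hermitian lattice of rank $n$ over $\cO$. Then:
\begin{itemize}
\item[(i)] The Taylor coefficients of $(1-t)^{-n}\theta_L(\tau(t))$ at $t=0$ are real and nonnegative.
\item[(ii)] $\ord_{\tau_0}\theta_L=\mult_0\Theta_L$.
\item[(iii)] If $L$ is indecomposable, then $\ord_{\tau_0}\theta_L\leq (n+1)/2$.
\end{itemize}
\end{theorem}

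{\em Proof. } For $x\in L$ we have
$$
e^{2\pi i\tau(t)h(x,x)}=\chi(x)\exp\Big(-\frac{\pi}{2}\cdot\frac{1+t}{1-t}\,H(x,x)\Big).
$$
Since $\chi$ is real, Proposition \ref{gen} yields
$$
(1-t)^{-n}\,\theta_L(\tau(t))=\sum_{m\geq 0}\|\vartheta_m\|^2\,t^m
$$
for $0<t<1$, and hence on the whole unit disc. This proves (i). The least $m$ with $\vartheta_m\neq 0$ is the multiplicity of $\Theta_L$ at the origin, which gives (ii). Part (iii) now follows from Lemma \ref{ppav} and Theorem \ref{MP}. $\Box$

\section{Eisenstein lattices and quaternary codes}\label{eis}

\subsection{The defect of an Eisenstein lattice}

From now on $d=3$ and $\cO=\Z[\omega]$, where $\omega=e^{2\pi i/3}$. Hermitian lattices over this ring are called Eisenstein lattices. Note that $\theta$ is the theta series of the rank one lattice $\cO$.

By a theorem of Sloane (\cite{Sl}; see also \cite{Qu}), the theta series of a unimodular Eisenstein lattice $L$ of rank $n$ has an expression
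\begin{equation}\label{expansion}
\theta_L=\sum_{j=0}^{[n/6]}a_j\,\theta^{n-6j}\Delta^j .
\end{equation}
As $\theta^{n-6j}\Delta^j=q^j+\cdots$ has integer coefficients, the $a_j$ are uniquely determined integers. From $\theta=1+6q+6q^3+\cdots$ and $\Delta=q-6q^2+\cdots$ we obtain $a_0=1$ and
$$
N_1=6n+a_1,\qquad N_2=18n(n-1)+(6n-42)\,a_1+a_2,
$$
where $a_j=0$ for $j>n/6$. In particular, if $N_1=0$, then
\begin{equation}\label{low}
a_1=-6n,\qquad N_2=18n(13-n)+a_2 .
\end{equation}

\begin{definition}
The defect $k(L)$ of a unimodular Eisenstein lattice $L$ is the largest $j$ such that $a_j\neq 0$ in {\rm(\ref{expansion})}.
\end{definition}

The defect is the degree of $\theta_L/\theta^n$ as a polynomial in $\Delta/\theta^6$. Therefore
$$
k(L_1\perp L_2)=k(L_1)+k(L_2),\qquad k(\cO)=0 .
$$
A vector of norm $1$ spans an orthogonal summand isometric to $\cO$, so that it suffices to study lattices without such vectors. By (\ref{low}), a nonzero lattice of this kind has defect at least $1$. In particular, the only lattices of defect $0$ are the $\cO^n$.

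\begin{proposition}\label{defect}
Let $L$ be a unimodular Eisenstein lattice of rank $n$ and defect $k$. Then
$$
\mult_0\Theta_L=n-6k\qquad\text{and}\qquad(-1)^ka_k>0 .
$$
If $L$ is indecomposable, then $n\leq 12k+1$.
\end{proposition}

{\em Proof. } The series $\theta$ is a modular form of weight $1$ with quadratic character on $\Gamma_0(3)$. The matrix $\left(\begin{smallmatrix}1&-1\\3&-2\end{smallmatrix}\right)$ fixes $\tau_0=(3+\sqrt{-3})/6$, and its automorphy factor there is $3\tau_0-2=\omega\neq\pm1$. Hence $\theta(\tau_0)=0$. This zero is simple by Theorem \ref{order}\,(ii), because a theta divisor on an elliptic curve is a reduced point. On the other hand, $\Delta$ has no zeros in the upper half plane.

It follows that the $j$-th term of (\ref{expansion}), when it is nonzero, vanishes at $\tau_0$ to order exactly $n-6j$. Thus $\ord_{\tau_0}\theta_L=n-6k$, and the first equality is Theorem \ref{order}\,(ii).

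At $\tau_0$ we have $q=-e^{-\pi/\sqrt3}$, and the product formula gives $\Delta(\tau_0)<0$. By Theorem \ref{order}\,(i), both $\theta_L(\tau(t))$ and $\theta(\tau(t))$ are positive for $0<t<1$. Therefore the nonzero number
$$
a_k\,\Delta(\tau_0)^k=\lim_{t\rightarrow 0^+}\frac{\theta_L(\tau(t))}{\theta(\tau(t))^{n-6k}}
$$
is positive, which determines the sign of $a_k$.

Finally, if $L$ is indecomposable, Theorem \ref{order}\,(iii) reads $n-6k\leq(n+1)/2$, that is, $n\leq 12k+1$. $\Box$

\medskip

The sign condition plays the part which the positivity of the shadow theta series has in \cite{El2}. It gives the following analogue of Theorem 1 of that paper.

\begin{corollary}\label{roots}
Let $L$ be a unimodular Eisenstein lattice of rank $n\geq 1$ without vectors of norm $1$. Then $N_2\geq 18n(13-n)$, with equality if and only if $k(L)=1$.
\end{corollary}

{\em Proof. } If $k(L)=1$, then $a_2=0$ and equality holds by (\ref{low}). If $n>13$, the inequality is strict because its right hand side is negative. In the remaining case, $n\leq 13$ and $k(L)\geq 2$, we must have $k(L)=2$. Then $a_2>0$ by Proposition \ref{defect}, and the inequality is again strict. $\Box$

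\medskip

By Abdukhalikov's classification \cite{Ab}, there is, up to isometry, exactly one unimodular Eisenstein lattice of rank $13$ without vectors of norm $1$ or $2$. We denote it by $U_{13}$, and we recall a construction in subsection \ref{exlattice}. Corollary \ref{roots} shows that $k(U_{13})=1$.

\begin{theorem}\label{lattices}
Let $L$ be a unimodular Eisenstein lattice of rank $n$ and defect $k$ without vectors of norm $1$, and put $r=13k-n$. Then $r\geq 0$ and
$$
L\simeq U_{13}\perp\dots\perp U_{13}\perp L'
$$
for some lattice $L'$ of rank at most $25r$. In particular, $n=13k$ if and only if $L$ is the orthogonal sum of $k$ copies of $U_{13}$.
\end{theorem}

{\em Proof. } Write $L=L_1\perp\dots\perp L_s$ with each $L_i$ indecomposable, of rank $n_i$ and defect $k_i$. Every $L_i$ is unimodular and has no vectors of norm $1$, so that $k_i\geq 1$. Put $r_i=13k_i-n_i$. By Proposition \ref{defect},
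$$
r_i\geq k_i-1\geq 0 .
$$
Since rank and defect are additive, $r=r_1+\dots+r_s\geq 0$.

If $r_i=0$, then $k_i=1$ and $n_i=13$. By Corollary \ref{roots}, $L_i$ has no vectors of norm $2$, and hence $L_i\simeq U_{13}$. If $r_i\geq 1$, then $k_i\leq r_i+1\leq 2r_i$ and $n_i=13k_i-r_i\leq 25r_i$. We may therefore take for $L'$ the sum of those $L_i$ with $r_i\geq 1$. The last assertion is the case $r=0$, together with the equality $k(U_{13})=1$. $\Box$

\begin{remark}
There are only finitely many unimodular Eisenstein lattices of each rank. Hence, for fixed $r$ and variable $k$, the lattices of Theorem \ref{lattices} are obtained from a finite list by adding copies of $U_{13}$.
\end{remark}

\subsection{The defect of a quaternary code}

We identify $\cO/2\cO$ with $\F_4=\{0,1,\omega,\omega^2\}$, so that complex conjugation becomes $c\mapsto\bar c=c^2$. A linear code $C\subset\F_4^n$ is {\em hermitian self-dual} if it equals its orthogonal space with respect to $\sum c_i\bar c'_i$. Such a code has dimension $n/2$, and all its words have even weight. Let $A_m$ be the number of words of weight $m$ and $W_C=\sum A_m\,x^{n-m}y^m$. Set
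$$
f=x^2+3y^2,\qquad g=y^2(x^2-y^2)^2 .
$$
By \cite{MMS}, there are unique numbers $b_j$ such that
\begin{equation}\label{gleason}
W_C=\sum_{j=0}^{[n/6]}b_j\,f^{\frac n2-3j}g^j .
\end{equation}

\begin{definition}
The defect $k(C)$ of a hermitian self-dual code $C$ is the largest $j$ such that $b_j\neq 0$ in {\rm(\ref{gleason})}.
\end{definition}

As before, the defect is additive under direct sums, and a word of weight $2$ spans a direct summand of length $2$ and defect $0$. Following \cite{Sl}, we attach to $C$ the Eisenstein lattice
$$
L_C=\{x\in\cO^n : x\bmod 2\in C\},\qquad h(x,y)=\frac12\sum_{i=1}^nx_i\bar y_i .
$$
We denote by $e_1,\dots,e_n$ the standard basis of $\cO^n$.

\begin{lemma}\label{constructionA}
The lattice $L_C$ is unimodular and $k(L_C)=k(C)$. It has a vector of norm $1$ if and only if $C$ has a word of weight $2$.
\end{lemma}

{\em Proof. } Since $2e_i\in L_C$ and $h(x,2e_i)=x_i$, the dual of $L_C$ is contained in $\cO^n$. It therefore consists of the vectors whose reduction is orthogonal to $C$, and so it equals $L_C$. A vector of norm $1$ is one with $\sum|x_i|^2=2$. As $2$ is not the norm of an element of $\cO$, this means that two coordinates are units and the others vanish. Every nonzero class in $\cO/2\cO$ contains a unit, and the last assertion follows.

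Let $\varphi_0=1+\cdots$ and $\varphi_1=2q^{1/2}+\cdots$ be the sums of $q^{|x|^2/2}$ over $x\in2\cO$ and $x\in1+2\cO$ respectively. Multiplication by $\omega$ permutes the three nonzero classes modulo $2$, and thus
$$
\theta_{L_C}=W_C(\varphi_0,\varphi_1).
$$
The code spanned by $(1,1)$ has weight enumerator $f$, and its lattice has the orthonormal basis $(1,1)$, $(1,-1)$. Hence $f(\varphi_0,\varphi_1)=\theta^2$. The hexacode has weight enumerator $x^6+45x^2y^4+18y^6=f^3-9g$. Applying (\ref{expansion}) to its lattice, we see that $g(\varphi_0,\varphi_1)=4q+\cdots$ is a multiple of $\Delta$, and so it equals $4\Delta$. Substituting in (\ref{gleason}), we obtain $a_j=4^jb_j$ for all $j$. $\Box$

\begin{theorem}\label{codes}
Let $C$ be a hermitian self-dual code over $\F_4$ of length $n$ and defect $k$ without words of weight $2$. Then $n\leq 12k$.
\end{theorem}

{\em Proof. } Write $L_C=L_1\perp\dots\perp L_s$ with each $L_j$ indecomposable, of rank $n_j$ and defect $k_j$. We claim that every $n_j$ is even.

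The vector $2e_i$ has norm $2$, and $L_C$ has no vectors of norm $1$. Hence $2e_i$ lies in a single summand. Let $I_j=\{i:2e_i\in L_j\}$. These sets form a partition of $\{1,\dots,n\}$ and $|I_j|\leq n_j$, so that $|I_j|=n_j$ and $L_j$ is contained in the complex span of the $e_i$ with $i\in I_j$. Reducing modulo $2$, we get $C=C_1\oplus\dots\oplus C_s$, where $C_j$ is a self-orthogonal code supported on $I_j$. Then $\dim C_j\leq n_j/2$, and these dimensions add up to $n/2$. Thus $n_j=2\dim C_j$, as claimed.

By Proposition \ref{defect} we have $n_j\leq 12k_j+1$, and by parity $n_j\leq 12k_j$. Summing over $j$ and using Lemma \ref{constructionA}, we obtain $n\leq 12\,k(L_C)=12k$. $\Box$

\section{Explicit examples}\label{examples}

It remains to exhibit lattices and codes which reach the bounds of the previous section. Since the defect is additive, one example of defect $1$ is enough in each case.

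\subsection{A lattice of rank $13$ and defect $1$}\label{exlattice}

Put $\delta=\sqrt{-3}$, so that $\cO/\delta\cO=\F_3$. Let $S\subset\F_3^{13}$ be the ternary simplex code, whose generator matrix has as columns representatives of the $13$ points of the projective plane over $\F_3$. It has dimension $3$ and all its nonzero words have weight $9$. In particular $S\subset S^{\perp}$. The dual code $S^{\perp}$ has minimum weight $3$.

We endow $\C^{13}$ with the form $h(x,y)=\sum x_i\bar y_i$, choose lifts $c_1,c_2,c_3\in\Z^{13}$ of a basis of $S$, and define
$$
U_0=\{x\in\cO^{13}:x\bmod\delta\in S^{\perp}\},\qquad U=U_0+\sum_{i=1}^3\cO\,\frac{c_i}{\delta}.
$$
The numbers $h(c_i,c_j)$ are divisible by $3$, and $h(x,c_i)$ is divisible by $\delta$ for $x\in U_0$. Hence $h$ takes values in $\cO$ on $U$. The map $x\mapsto\delta x\bmod\delta$ sends $U$ onto $S$, and its kernel is $U_0$ because $c_i\in U_0$. Therefore
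$$
[U:U_0]=27=[\cO^{13}:U_0].
$$
Thus $U$ is an integral lattice with the same covolume as $\cO^{13}$, and so it is unimodular.

A vector of $U$ outside $U_0$ has nine nonzero coordinates of squared absolute value at least $1/3$. A nonzero vector of $U_0$ either has at least three nonzero coordinates or is divisible by $\delta$. In all cases the norm is at least $3$. Hence $U\simeq U_{13}$, and (\ref{low}) gives
$$
\theta_U=\theta^{13}-78\,\theta^7\Delta .
$$
The orthogonal sum of $k$ copies of $U$ has rank $13k$ and defect $k$. Together with Theorem \ref{lattices}, this proves the first part of Theorem \ref{main}.

\subsection{A code of length $12$ and defect $1$}

Consider the linearly independent vectors
$$
e=(1,1,1,1),\qquad u=(0,1,\omega,\omega^2),\qquad v=(0,1,\omega^2,\omega)
$$
of $\F_4^4$. They are mutually orthogonal, and their hermitian squares are $0$, $1$ and $1$ respectively. Let $C\subset\F_4^{12}$ be spanned by the rows of
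$$
\left(\begin{matrix}
e&0&0\\
0&e&0\\
0&0&e\\
v&u&0\\
0&v&u\\
u&0&v
\end{matrix}\right).
$$
These six rows are independent, isotropic and mutually orthogonal, so that $C$ is hermitian self-dual. Up to multiples of $e$, the three blocks of a word of $C$ are
$$
av+cu,\qquad au+bv,\qquad bu+cv\qquad(a,b,c\in\F_4).
$$

Every block is orthogonal to $e$, and hence a nonzero block has weight at least $2$. If exactly one of the two coefficients in a block is nonzero, its four entries are distinct and it has weight $3$. When one or two of $a,b,c$ are nonzero, there are two blocks of this kind. When all three are nonzero, there are three nonzero blocks. In either case the word has weight at least $6$. The remaining words have $a=b=c=0$, and we conclude that $A_2=0$ and $A_4=9$.

Since $f^6=x^{12}+18x^{10}y^2+135x^8y^4+\cdots$ and $f^3g=x^{10}y^2+7x^8y^4+\cdots$, comparison with (\ref{gleason}) gives $b_1=-18$ and $b_2=9-135+126=0$. Therefore
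$$
W_C=f^6-18\,f^3g
$$
and $k(C)=1$. The direct sum of $k$ copies of $C$ has length $12k$, defect $k$ and no words of weight $2$. Together with Theorem \ref{codes}, this completes the proof of Theorem \ref{main}.

\end{document}
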